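\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[Reactive Boltzmann kernels by duality]{Recovery of reactive Boltzmann kernels from product fluxes by duality}
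\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inverse kinetic problems, reactive Boltzmann equation, collision kernels, duality, X-ray transform}
\subjclass[2020]{35R30, 35Q20, 82C40, 44A12}

\begin{document}

\begin{abstract}
We consider a Boltzmann system with the reaction $1+2\rightleftarrows3+4$. Lin and Liu showed that, when two fast beams of reactants cross the domain, the outgoing flux of one product determines the forward collision kernel and its spatial X-ray transform. We give a short, self-contained proof of their theorem. The detector is transported into the domain before any limit is taken. Up to an error of the order of the transit time, each measurement then becomes one explicit integral, whose limit follows by dominated convergence. No derivative of the kernel is needed, and the proof applies to continuous kernels in convex $C^1$ domains.
\end{abstract}

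\maketitle
\tableofcontents

\section{Introduction}

We consider a dilute gas of four species that undergo elastic collisions and the reaction $1+2\rightleftarrows3+4$. Fast beams of species $1$ and $2$ are sent into a bounded domain, and particles of species $3$ are counted as they leave it. The unknown is the kernel $K(x,g,\omega)$ of the forward reaction. It depends on the position $x$, the relative velocity $g$ of the reactants, and the direction $\omega\in\Sph$ in which the products separate.

Lin and Liu \cite[Theorem 1.1]{LL} proved that these counts determine $K$, and they gave a reconstruction formula. This paper gives a simpler proof of their theorem, from the same measurements. None of the results of \cite{LL} is used.

\para{The model and boundary measurements} Let $\Omega\subset\R^3$ be a bounded convex domain with $C^1$ boundary and outer unit normal $n$. Put $\Gamma_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm n(x)\cdot v>0\}$. We fix $T>\diam\Omega$ and write $R=\eps^{-1}$ for the large speed of the beams. The vector of distributions $F=(F_1,\dots,F_4)$ solves
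\begin{equation}\label{eq:system}
\begin{cases}
\p_tF+v\cdot\nabla_xF=\Q(F)&\text{in }(0,T/R)\times\Omega\times\R^3,\\
F=0&\text{at }t=0,\\
F=(G_1,G_2,0,0)&\text{on }(0,T/R)\times\Gamma_-.
\end{cases}
\end{equation}
Section~\ref{sec:model} defines the collision operator $\Q$. It also introduces the masses $m_i$, their sum $M=m_1+m_2$, the threshold speed $g_{\rm th}$, and the relative speed $\rho_+(|g|)$ of the products. The mild solution $F$ and the outgoing value $\gamma_+F_3$ are defined in Section~\ref{sec:forward}. A detector with response $\Psi$ returns the normalized count
\begin{equation}\label{eq:count}
R\int_0^{T/R}\int_{\Gamma_+}(n(x)\cdot v)\,\gamma_+F_3(t,x,v)\,\Psi(t,x,v)\,dS_x\,dv\,dt.
\end{equation}

\para{The incoming data and detector responses} Fix open sets $\mathscr G\subset\{g\in\R^3:|g|>g_{\rm th}\}$ and $\mathcal O\subset\Sph$. Given a beam direction $e\in\Sph$ and a vector $v$ with $v\cdot e>0$, let
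\[
\pi_vx=x-\frac{x\cdot e}{v\cdot e}\,v
\]
be the projection onto $e^\perp$ along $v$. Set $\Omega_e=\pi_e(\Omega)$, and let $L(y)$ be the length of $\Omega\cap(y+\R e)$.

A \emph{configuration} consists of $e\in\Sph$, $g_0\in\mathscr G$, $\eta\in C_c^\infty(\Omega_e)$, and $\varphi\in C_c^\infty(\mathcal O)$. For each configuration we choose a time $s_0$ and smooth, compactly supported \emph{profiles} with the following properties.
\begin{enumerate}[(P1)]
\item\label{P1} The aperture $\zeta:e^\perp\to[0,1]$ equals $1$ on $\supp\eta$.
\item\label{P2} The pulse $\alpha:\R\to[0,1]$ and the gate $\beta:\R\to[0,\infty)$ satisfy $\alpha=1$ on $\supp\beta$ and $\int\beta=1$. The sets $s_0+\supp\alpha$ and $s_0+[0,\diam\Omega]+\supp\beta$ lie in $(0,T)$.
\item\label{P3} The packet $\psi:\R^3\to[0,\infty)$ has integral $1$.
\item\label{P4} The filter $\chi:\R^3\to\R$ satisfies $\chi(\lambda_0\omega)=\varphi(\omega)$ for $\omega\in\Sph$, where $\lambda_0=m_4\rho_+(|g_0|)/M>0$, and $\varphi$ is extended by zero.
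\end{enumerate}
Put $w_1=m_2g_0/M$, $w_2=-m_1g_0/M$, and $\psi_{i,\delta}(w)=\delta^{-3}\psi((w-w_i)/\delta)$ for $0<\delta\le1$. The beams and the detector are
\begin{align}
G_i(t,x,v)&=\zeta(\pi_vx)\,\alpha(Rt-s_0)\,\psi_{i,\delta}(v-Re),\qquad i=1,2,\label{eq:beams}\\
\Psi(t,x,v)&=\eta(\pi_vx)\,\beta\big(Rt-s_0-L(\pi_vx)\big)\,\chi(v-Re).\label{eq:detector}
\end{align}
We always take $R$ so large that the last factors vanish for $v\cdot e\le0$, and we set $G_i=\Psi=0$ there. The count \eqref{eq:count} for these data is denoted by $\mathscr M_K^{\eps,\delta}(e,g_0;\eta,\varphi)$.

These are the measurements of \cite{LL}, written in the original variables. The profiles of \cite[Section 4]{LL} satisfy \ref{P1}--\ref{P4}, and the boundary coordinates $(s,y,w)$ used there are $(Rt,\pi_vx,v-Re)$.

\para{Main result} The class $\mathfrak K$ of admissible kernels is given in Definition~\ref{def:class}. Its members have bounded collision rates and are bounded and continuous on $\Omega\times\mathscr G\times\Sph$. Let $\widetilde K_{g,\omega}$ be equal to $K(\cdot,g,\omega)$ in $\Omega$ and to zero elsewhere. Its X-ray transform is
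\[
XK(y,e;g,\omega)=\int_\R\widetilde K_{g,\omega}(y+\sigma e)\,d\sigma,\qquad y\in e^\perp.
\]
We write $\widehat f(\xi)=\int_{\R^3}e^{-\mathsf ix\cdot\xi}f(x)\,dx$.

\begin{theorem}[Uniqueness and reconstruction]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded convex domain with $C^1$ boundary. Fix the masses, internal energies, and elastic kernels as in Section~\ref{sec:model}.
\begin{enumerate}[\rm(i)]
\item Let $K_1,K_2\in\mathfrak K$. Suppose that for every configuration there are profiles and numbers $\eps_0,\delta_0>0$ such that
\[
\mathscr M_{K_1}^{\eps,\delta}(e,g_0;\eta,\varphi)=\mathscr M_{K_2}^{\eps,\delta}(e,g_0;\eta,\varphi)
\quad\text{for }0<\eps<\eps_0,\ 0<\delta<\delta_0.
\]
Then $K_1=K_2$ at every point of $\Omega\times\mathscr G\times\mathcal O$.
\item For $K\in\mathfrak K$, the measurements determine $XK(y,e;g,\omega)$ for all $e\in\Sph$, $y\in e^\perp$, $g\in\mathscr G$, and $\omega\in\mathcal O$.
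\item Let $K\in\mathfrak K$ and $(g,\omega)\in\mathscr G\times\mathcal O$. For every $\xi\in\R^3$ and every $e\in\Sph$ with $e\cdot\xi=0$,
\begin{equation}\label{eq:slice}
\widehat{\widetilde K}_{g,\omega}(\xi)=\int_{e^\perp}e^{-\mathsf iy\cdot\xi}XK(y,e;g,\omega)\,dy.
\end{equation}
Moreover, uniformly for $x$ in compact subsets of $\Omega$,
\begin{equation}\label{eq:inversion}
K(x,g,\omega)=\lim_{\kappa\downarrow0}(2\pi)^{-3}\int_{\R^3}e^{\mathsf ix\cdot\xi-\kappa|\xi|^2}\,\widehat{\widetilde K}_{g,\omega}(\xi)\,d\xi.
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{LL}. There $\Omega$ is $C^3$ and strictly convex, and $K$ is $C^1$ on $\ol\Omega\times\ol{\mathscr G^\sharp}\times\Sph$ for some bounded open set $\mathscr G^\sharp\Supset\mathscr G$. For such a domain the values of $K$ on $\p\Omega$ play no role, since a line meets $\p\Omega$ at most twice.

\para{Outline of the proof} Let $U$ be the solution of \eqref{eq:system} without collisions, and let $\Psi^*$ be the detector response carried backward along straight lines. We show that
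\[
\mathscr M_K^{\eps,\delta}=R\int\Q_3(F)\,\Psi^*\,dv\,dx\,dt=R\int\Q_3(U)\,\Psi^*\,dv\,dx\,dt+O(\eps).
\]
The first equality is a change of variables. The second holds because the experiment lasts only for the time $\eps T$. Both $U$ and $\Psi^*$ are explicit, so the weak form of $\Q$ turns the last expression into the integral of a bounded function against a fixed finite measure. This function converges pointwise as $(\eps,\delta)\to(0,0)$, and the limit of its integral is the pairing of $XK$ with $\eta(y)\varphi(\omega)$.

The proof in \cite{LL} takes these steps in the other order. It first shows that the outgoing flux converges, uniformly in the exit time and position, and it applies the detector afterwards. The collision source must then be integrated along two different lines and the results compared. This requires boundary coordinates from the implicit function theorem, stability estimates for the free solutions, derivative bounds for the source, and a convergence estimate for the outgoing integrals \cite[Lemmas 3.1, 3.5, 3.6, 3.9, 3.10]{LL}. A further lemma concentrates the packets \cite[Lemma 4.3]{LL}. In our integral the collision point $x$ does not move with $\eps$, and these steps are replaced by the continuity of the exit time from a convex set. We also do not rescale the equation, and we estimate all gain and loss terms by a single formula.

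\para{Earlier literature} The problem, the experiment, and the theorem are due to Lin and Liu \cite{LL}. We also take three ideas from their proof: the norm \eqref{eq:norm}, the approximation of the product signal by a single reaction, and the observation that the limiting flight time does not depend on where the reaction occurs along a chord.

Testing a transport equation against a solution of the adjoint free equation is a standard device. The closest use that we know is by Lai and Yan \cite[Section 3.2]{LY}, who combine it with second order linearization to recover a kernel of product form in the Boltzmann equation; see also \cite{LZ} for semilinear transport. The underlying change of variables between boundary and interior is classical in inverse transport \cite{CS}. Our contribution is to apply this duality to the experiment of \cite{LL} before passing to the limit, and to observe that no regularity estimates are then needed.

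Collision kernels have also been recovered by linearization in \cite{LUY,LO}. Limits of high velocity lead to the X-ray transform in quantum and classical scattering as well \cite{EW,No}. The final Fourier inversion is the usual one \cite{Na}.

\para{Organization of the paper} Section~\ref{sec:model} defines and estimates the collision operator. Section~\ref{sec:forward} solves the forward problem and proves the duality identity. The limit of the measurements is computed in Section~\ref{sec:measurements}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:recovery}.

\section{The collision model and a bilinear estimate}\label{sec:model}

\subsection{Collision channels}

The masses $m_i>0$ and internal energies $E_i$ satisfy $m_1+m_2=m_3+m_4=M$ and $\Delta E:=E_3+E_4-E_1-E_2\ge0$. Put $\mu_{12}=m_1m_2/M$, $\mu_{34}=m_3m_4/M$, $g_{\rm th}=(2\Delta E/\mu_{12})^{1/2}$, and
\[
\rho_+(r)=\Big(\frac{\max\{\mu_{12}r^2-2\Delta E,0\}}{\mu_{34}}\Big)^{1/2},\qquad
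\rho_-(r)=\Big(\frac{\mu_{34}r^2+2\Delta E}{\mu_{12}}\Big)^{1/2}.
\]
The forward kernel $K(x,g,\omega)\ge0$ is measurable and vanishes for $|g|\le g_{\rm th}$. Reciprocity gives the reverse kernel
\[
K^-(x,g,\omega)=\Big(\frac{\mu_{12}}{\mu_{34}}\Big)^2\frac{\rho_-(|g|)}{|g|}\,K\Big(x,\rho_-(|g|)\omega,\frac g{|g|}\Big),\qquad g\ne0.
\]
The elastic kernels $B_{ij}(x,g,\omega)\ge0$, $1\le i,j\le4$, are measurable.

We treat all collisions together. A \emph{channel} consists of a transition $(i,j)\to(k,l)$ between pairs of species, a kernel $b$, and a speed function $\rho$, taken from the following finite list:
\[
\begin{array}{l|c|c|c}
&(i,j)\to(k,l)&b&\rho(r)\\ \hline
\text{forward}&(1,2)\to(3,4)&K&\rho_+(r)\\
\text{reverse}&(3,4)\to(1,2)&K^-&\rho_-(r)\\
\text{elastic}&(i,j)\to(i,j)&B_{ij}/2&r
\end{array}
\]
In each channel, incoming velocities $v,v_*$ with $g=v-v_*$ and a direction $\omega\in\Sph$ produce the outgoing velocities
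\begin{equation}\label{eq:outgoing}
v'=\frac{m_iv+m_jv_*+m_l\rho(|g|)\omega}{m_i+m_j},\qquad
v_*'=\frac{m_iv+m_jv_*-m_k\rho(|g|)\omega}{m_i+m_j}.
\end{equation}
At each $(t,x)$, the collision operator is defined by
\begin{equation}\label{eq:weak}
\begin{split}
\int_{\R^3}\Q(F)\cdot\phi\,dv=\sum_{\rm channels}\int&b(x,g,\omega)F_i(v)F_j(v_*)\\
&\times\big[\phi_k(v')+\phi_l(v_*')-\phi_i(v)-\phi_j(v_*)\big]\,d\omega\,dv_*\,dv
\end{split}
\end{equation}
for bounded measurable $\phi=(\phi_1,\dots,\phi_4)$. This is the sum of the reactive and elastic operators in \cite[Section 2.2]{LL}.

\begin{definition}[Admissible kernels]\label{def:class}
Set $\ol b(g,\omega)=\esssup_{x\in\Omega}b(x,g,\omega)$. We write $K\in\mathfrak K$ if $K$ is bounded and continuous on $\Omega\times\mathscr G\times\Sph$ and
\[
\Lambda:=\sum_{\rm channels}\esssup_{g\in\R^3}\int_{\Sph}\ol b(g,\omega)\,d\omega<\infty.
\]
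\end{definition}

In the notation of \cite{LL}, $\Lambda=\Lambda_++\Lambda_-+\Lambda_{\rm el}$, and this number is finite under the hypotheses made there.

\subsection{The bilinear estimate}

Let $\mathfrak X$ be the Banach space of measurable functions $F:(0,T/R)\times\Omega\times\R^3\to\R^4$ with finite norm
\begin{equation}\label{eq:norm}
\|F\|=\sum_{i=1}^4\int_{\R^3}\ol F_i(v)\,dv,\qquad \ol F_i(v)=\esssup_{t,x}|F_i(t,x,v)|.
\end{equation}

\begin{lemma}[Bound for the collision operator]\label{lem:bilinear}
There is a bilinear map $\B:\mathfrak X\times\mathfrak X\to\mathfrak X$, acting pointwise in $(t,x)$, such that $\Q(F)=\B(F,F)$ and
\begin{equation}\label{eq:bilinear}
\|\B(F,H)\|\le4\Lambda\|F\|\,\|H\|.
\end{equation}
\end{lemma}

\begin{proof}
Define $\B(F,H)$ by \eqref{eq:weak} with $H_j(v_*)$ in place of $F_j(v_*)$. Each channel contributes four terms. By \eqref{eq:outgoing}, the argument of $\phi$ in each of them has the form $u=v+p(g,\omega)$, with $p$ measurable. For fixed $\omega$ the substitution $(v,v_*)\mapsto(u,g)$ preserves Lebesgue measure. The term therefore adds to one component of $\B(F,H)$ the function
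\begin{equation}\label{eq:density}
\pm\int_{\R^3}\int_{\Sph}b(x,g,\omega)\,F_i(t,x,u-p)\,H_j(t,x,u-p-g)\,d\omega\,dg.
\end{equation}
Replacing $b,F_i,H_j$ by $\ol b,\ol F_i,\ol H_j$ gives an almost everywhere majorant that does not depend on $(t,x)$. Undoing the substitution, we find that its integral in $u$ is
\[
\int\ol b(v-v_*,\omega)\ol F_i(v)\ol H_j(v_*)\,d\omega\,dv_*\,dv\le\|F\|\,\|H\|\esssup_g\int_{\Sph}\ol b(g,\omega)\,d\omega.
\]
Summing over all terms gives \eqref{eq:bilinear}.
\end{proof}

\section{The forward problem for short times and the boundary flux}\label{sec:forward}

\subsection{Well-posedness}

For $v\ne0$ let $\tau(x,v)=\sup\{r>0:x+rv\in\Omega\}$ be the exit time. For $x\in\Omega$, and also for $(x,v)\in\Gamma_+$, put
\[
\G f(t,x,v)=\int_0^{\min\{t,\tau(x,-v)\}}f(t-\theta,x-\theta v,v)\,d\theta.
\]
Since $\int_0^te^{-\nu\theta}d\theta\le\min\{\eps T,\nu^{-1}\}$, we have
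\begin{equation}\label{eq:duhamel}
\|\G f\|\le\eps T\|f\|,\qquad\|e^{-\nu t}\G f\|\le\nu^{-1}\|e^{-\nu t}f\|\quad(\nu>0).
\end{equation}

The free solution with the data \eqref{eq:beams} is $U=(U_1,U_2,0,0)$, where
\begin{equation}\label{eq:free}
U_i(t,x,v)=G_i\big(t-\tau(x,-v),x-\tau(x,-v)v,v\big).
\end{equation}
By \ref{P2}, this vanishes for $t\le\tau(x,-v)$, as the initial condition requires. Since $0\le U_i\le\psi_{i,\delta}(v-Re)$, we have $\|U\|\le2$ for all $\eps$ and $\delta$.

A \emph{mild solution} of \eqref{eq:system} is an element $F\in\mathfrak X$ with $F=U+\G\Q(F)$. The outgoing value of its third component is $\gamma_+F_3=\G\Q_3(F)$ on $(0,T/R)\times\Gamma_+$. These are the notions of \cite[Section 3]{LL}, where the equation is written for $F(\eps s,x,Re+w)$.

\begin{proposition}[Solution for short times]\label{prop:forward}
If $36\Lambda T\eps\le1$, then \eqref{eq:system} has exactly one mild solution, and
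\begin{equation}\label{eq:born}
\|\Q(F)-\Q(U)\|\le720\,\Lambda^2T\eps.
\end{equation}
\end{proposition}

\begin{proof}
We use the identity $\Q(F)-\Q(H)=\B(F-H,F)+\B(H,F-H)$. On the ball $\|F\|\le3$, the estimates \eqref{eq:bilinear} and \eqref{eq:duhamel} give $\|\G\Q(F)\|\le36\Lambda T\eps\le1$. They also show that $\G\Q$ has Lipschitz constant at most $24\Lambda T\eps\le2/3$ there. Hence $F\mapsto U+\G\Q(F)$ has a fixed point in this ball, and
\[
\|\Q(F)-\Q(U)\|\le4\Lambda(3+2)\|F-U\|\le20\Lambda\cdot36\Lambda T\eps.
\]
For uniqueness we use an exponential weight, as in \cite{Bi}. If $H\in\mathfrak X$ is another mild solution, then
\[
\|e^{-\nu t}(F-H)\|\le4\Lambda\nu^{-1}\big(\|F\|+\|H\|\big)\|e^{-\nu t}(F-H)\|.
\]
Taking $\nu$ large gives $F=H$.
\end{proof}

\begin{remark}[Sign of the solution]
The solution is nonnegative, although we shall not need this. Let $N=\max\{-F,0\}$ componentwise, and let $\B^\sharp$ be $\B$ with all signs in \eqref{eq:density} made positive. It also satisfies \eqref{eq:bilinear}. The integrand of a gain term is negative only if one of its factors is, and each loss term of $\Q_i$ contains the factor $F_i(u)$. So $-\Q_i(F)\le\B_i^\sharp(N,|F|)+\B_i^\sharp(|F|,N)$ wherever $F_i<0$. Along almost every characteristic, $F_i$ is absolutely continuous and starts from a nonnegative value. Thus $N\le\G[\B^\sharp(N,|F|)+\B^\sharp(|F|,N)]$, and the weighted estimate above gives $N=0$.
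\end{remark}

\subsection{Duality for the outgoing flux}

For a function $\Psi$ on $\R\times\Gamma_+$, define
\[
\Psi^*(t,x,v)=\Psi\big(t+\tau(x,v),x+\tau(x,v)v,v\big),\qquad x\in\Omega,\ v\ne0.
\]
This is the weight that the detector will give to a particle created at $(t,x,v)$, if that particle does not collide again.

\begin{lemma}[Duality]\label{lem:duality}
Let $f\in L^1((0,T/R)\times\Omega\times\R^3)$. Let $\Psi$ be bounded and measurable, with $\Psi=0$ for $t\ge T/R$. Then
\[
\int_0^{T/R}\int_{\Gamma_+}(n\cdot v)\,\G f\;\Psi\,dS_x\,dv\,dt=\int_0^{T/R}\int_\Omega\int_{\R^3}f\,\Psi^*\,dv\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Extend $f$ by zero to all $t\in\R$. The left side is then
\[
\int_\R\int_{\Gamma_+}\int_0^{\tau(x,-v)}f(t-\theta,x-\theta v,v)\,\Psi(t,x,v)\,(n(x)\cdot v)\,d\theta\,dS_x\,dv\,dt.
\]
Fix $v\ne0$. A tangent plane of $\p\Omega$ does not meet $\Omega$, so every ray $x'+\theta v$, $\theta>0$, with $x'\in\Omega$ leaves $\Omega$ at a single point $x$, and $n(x)\cdot v>0$ there. Thus $(x,\theta)\mapsto x'=x-\theta v$ is a $C^1$ bijection from
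\[
\{(x,\theta):(x,v)\in\Gamma_+,\ 0<\theta<\tau(x,-v)\}
\]
onto $\Omega$. Its inverse is given by $\theta=\tau(x',v)$, $x=x'+\theta v$, and $dx'=(n(x)\cdot v)\,dS_x\,d\theta$. This substitution and $t'=t-\theta$ give the right side. The same computation with $|f|$ and the indicator function of $\{t<T/R\}$ justifies the use of Fubini's theorem. It also shows that $\G f$ is well defined almost everywhere on $(0,T/R)\times\Gamma_+$.
\end{proof}

\section{Product measurements and their tomographic limit}\label{sec:measurements}

Throughout this section we fix $K\in\mathfrak K$, a configuration, and its profiles. The function $\Psi$ is the response \eqref{eq:detector}.

\subsection{The beams and the detector inside the domain}

For $s\in\R$, $x\in\Omega$, and $a\cdot e>0$, define the bounded functions
\begin{align*}
A(s,x,a)&=\zeta(\pi_ax)\,\alpha\big(s-s_0-\tau(x,-a)\big),\\
D(s,x,a)&=\eta(\pi_ax)\,\beta\big(s-s_0+\tau(x,a)-L(\pi_ax)\big).
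\end{align*}
The projection $\pi_v=\pi_{\eps v}$ is constant on lines parallel to $v$, and $R\tau(x,v)=\tau(x,\eps v)$. Hence \eqref{eq:beams}, \eqref{eq:detector}, and \eqref{eq:free} give
\begin{equation}\label{eq:explicit}
U_i=A(Rt,x,\eps v)\,\psi_{i,\delta}(v-Re),\qquad\Psi^*=D(Rt,x,\eps v)\,\chi(v-Re).
\end{equation}

\begin{lemma}[Synchronization]\label{lem:sync}
For each $s\in\R$ and $x\in\Omega$, the functions $A(s,x,\cdot)$ and $D(s,x,\cdot)$ are continuous at $e$. Moreover,
\begin{equation}\label{eq:sync}
\int_0^TA(s,x,e)^2D(s,x,e)\,ds=\eta(\pi_ex).
\end{equation}
\end{lemma}

\begin{proof}
The exit time is continuous on $\Omega\times(\R^3\setminus\{0\})$. Indeed, if $0<r<\tau(x,a)<r'$, then convexity gives $x+ra\in\Omega$ and $x+r'a\notin\ol\Omega$. Both conditions persist near $(x,a)$, and they force $r\le\tau\le r'$. Since
\begin{equation}\label{eq:chord}
L(\pi_ex)=\tau(x,e)+\tau(x,-e),\qquad x\in\Omega,
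\end{equation}
the function $L$ is continuous on the open set $\Omega_e\subset e^\perp$. As $\pi_ax\to\pi_ex\in\Omega_e$ when $a\to e$, the first assertion follows.

At $a=e$, formula \eqref{eq:chord} shows that $\alpha$ and $\beta$ have the same argument $s-s_0-\tau(x,-e)$. By \ref{P1} and \ref{P2}, the integrand in \eqref{eq:sync} is therefore $\eta(\pi_ex)\beta(s-s_0-\tau(x,-e))$. Its support in $s$ lies in $(0,T)$ by \ref{P2}, and $\int\beta=1$.
\end{proof}

\subsection{The limit of the measurements}

\begin{theorem}[Tomographic limit]\label{thm:limit}
We have
\begin{equation}\label{eq:limit}
\lim_{(\eps,\delta)\to(0,0)}\mathscr M_K^{\eps,\delta}(e,g_0;\eta,\varphi)=\int_{e^\perp}\int_{\Sph}\eta(y)\varphi(\omega)\,XK(y,e;g_0,\omega)\,d\omega\,dy.
\end{equation}
\end{theorem}

\begin{proof}
By \ref{P2}, $\Psi$ vanishes for $t\ge T/R$. Lemma~\ref{lem:duality} with $f=\Q_3(F)$ gives
\[
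\mathscr M_K^{\eps,\delta}=R\int_0^{T/R}\int_\Omega\int_{\R^3}\Q_3(F)\,\Psi^*\,dv\,dx\,dt.
\]
Let $I^{\eps,\delta}$ be the same expression with $U$ in place of $F$. By \eqref{eq:born},
\begin{equation}\label{eq:error}
|\mathscr M_K^{\eps,\delta}-I^{\eps,\delta}|\le720\,\Lambda^2T^2|\Omega|\,\|\eta\|_\infty\|\beta\|_\infty\|\chi\|_\infty\,\eps.
\end{equation}

Apply \eqref{eq:weak} to $U$ with $\phi=(0,0,\Psi^*(t,x,\cdot),0)$. Since $U_3=U_4=0$, only the forward channel contributes, and
\[
I^{\eps,\delta}=R\int_0^{T/R}\!\!\int_\Omega\int K(x,g,\omega)\,U_1(t,x,v)\,U_2(t,x,v_*)\,\Psi^*(t,x,v')\,d\omega\,dv_*\,dv\,dx\,dt.
\]
Substitute $s=Rt$, $v=Re+w_1+\delta u$, and $v_*=Re+w_2+\delta u_*$. Since $w_1-w_2=g_0$ and $m_1w_1+m_2w_2=0$, formula \eqref{eq:outgoing} gives
\[
g=g_0+\delta(u-u_*),\qquad z:=v'-Re=\delta\,\frac{m_1u+m_2u_*}M+\frac{m_4}M\rho_+(|g|)\,\omega.
\]
By \eqref{eq:explicit},
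\begin{equation}\label{eq:one-integral}
I^{\eps,\delta}=\int K(x,g,\omega)\,\chi(z)\,A(s,x,\eps v)\,A(s,x,\eps v_*)\,D(s,x,\eps v')\,d\mathfrak m,
\end{equation}
where $d\mathfrak m=\psi(u)\psi(u_*)\,ds\,dx\,du\,du_*\,d\omega$ is a finite measure on $(0,T)\times\Omega\times(\supp\psi)^2\times\Sph$ that does not depend on $\eps$ or $\delta$.

For small $\delta$ we have $g\in\mathscr G$ throughout this set, so the integrand in \eqref{eq:one-integral} is uniformly bounded. As $(\eps,\delta)\to(0,0)$,
\[
g\to g_0,\qquad z\to\lambda_0\omega,\qquad\eps v,\ \eps v_*,\ \eps v'\to e.
\]
By the continuity of $K$, property \ref{P4}, and Lemma~\ref{lem:sync}, the integrand converges at every point to $K(x,g_0,\omega)\varphi(\omega)A(s,x,e)^2D(s,x,e)$. Dominated convergence, \ref{P3}, and \eqref{eq:sync} now give
\[
I^{\eps,\delta}\to\int_\Omega\int_{\Sph}\eta(\pi_ex)\,\varphi(\omega)\,K(x,g_0,\omega)\,d\omega\,dx.
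\]
With $x=y+\sigma e$, this is the right side of \eqref{eq:limit}. Together with \eqref{eq:error}, it proves the theorem.
\end{proof}

\section{Recovery of the kernel}\label{sec:recovery}

\subsection{Reconstruction and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Fix $e\in\Sph$ and $g\in\mathscr G$. If $y\notin\Omega_e$, the line $y+\R e$ misses $\Omega$ and $XK(y,e;g,\omega)=0$. If $y\in\Omega_e$, the line meets $\p\Omega$ in exactly two points. For all other $\sigma$, the bounded function $\widetilde K_{g,\omega}(y+\sigma e)$ is continuous in $(y,\omega)$, and it vanishes for $\sigma$ outside a fixed bounded interval. By dominated convergence, $XK(\cdot,e;g,\cdot)$ is continuous on $\Omega_e\times\Sph$.

Given $(y,\omega)\in\Omega_e\times\mathcal O$, choose nonnegative $\eta_k\in C_c^\infty(\Omega_e)$ and $\varphi_k\in C_c^\infty(\mathcal O)$ of integral one, whose supports shrink to $y$ and $\omega$. Theorem~\ref{thm:limit} gives
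\begin{equation}\label{eq:pointwise}
XK(y,e;g,\omega)=\lim_{k\to\infty}\ \lim_{(\eps,\delta)\to(0,0)}\mathscr M_K^{\eps,\delta}(e,g;\eta_k,\varphi_k),
\end{equation}
for any choice of the profiles. This proves (ii).

For (iii), put $f=\widetilde K_{g,\omega}$, which is bounded and integrable. If $e\cdot\xi=0$ and $x=y+\sigma e$, then $x\cdot\xi=y\cdot\xi$, so \eqref{eq:slice} is Fubini's theorem. The formula for the Fourier transform of a Gaussian gives
\[
(2\pi)^{-3}\int_{\R^3}e^{\mathsf ix\cdot\xi-\kappa|\xi|^2}\widehat f(\xi)\,d\xi=(4\pi)^{-3/2}\int_{\R^3}e^{-|z|^2/4}f(x-\sqrt\kappa\,z)\,dz.
\]
Since $f$ is continuous in $\Omega$, dominated convergence shows that the right side tends to $f(x_0)$ as $(x,\kappa)\to(x_0,0)$, for every $x_0\in\Omega$. By compactness, \eqref{eq:inversion} holds uniformly on compact subsets of $\Omega$.

Under the hypothesis of (i), formula \eqref{eq:pointwise} shows that $K_1$ and $K_2$ have the same X-ray transform for every $(g,\omega)\in\mathscr G\times\mathcal O$. Then \eqref{eq:slice} and \eqref{eq:inversion} give $K_1=K_2$ on $\Omega\times\mathscr G\times\mathcal O$.
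\end{proof}

\subsection{Scope of the argument}

The elastic and reverse kernels enter only through the number $\Lambda$ in \eqref{eq:error}. They may therefore be unknown, and may differ between the two problems in Theorem~\ref{thm:main}(i), provided that their rates are bounded.

Dominated convergence gives no rate in \eqref{eq:limit}. The estimates for finite resolution and noise in \cite[Section 5.2]{LL} use the $C^1$ bound on $K$. They are not part of \cite[Theorem 1.1]{LL}, and we have not reproved them.

\end{document}
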